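\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\trivlist
  \item[\hskip\labelsep{\itshape Proof.}]\upshape}{\nobreak\hfill
  $\square$\endtrivlist}

\DeclareMathOperator\wt{wt}

\begin{document}
\title{Saito reflections from two Kashiwara embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $B(\infty)$ and $B(\lambda)$ be the usual crystals of a symmetrizable
Kac-Moody algebra. Baumann, Gaussent and Kamnitzer used preprojective
algebras to relate iterated Saito reflections in $B(\infty)$ to descent
along strings in $B(\lambda)$. We give a short combinatorial proof of
their theorem, based on Kashiwara's embedding of $B(\infty)$ into
$B(\infty)\otimes B_i$ and on the tensor product rule.
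\end{abstract}

\section{Statement of the result}
Fix a symmetrizable Kac-Moody algebra, with simple roots $\alpha_i$,
simple coroots $\alpha_i^\vee$ and simple reflections $s_i$, where
$1\leq i\leq n$. We write $W$ for its Weyl group and $P^+$ for its set of
dominant integral weights.

Our conventions on crystals are those of \cite{Kashiwara95}. Thus
$B(\infty)$ is the crystal of $U_q(\mathfrak n^-)$, its element of weight
zero is $u_\infty$, and for an integral weight $\mu$, the crystal $T_\mu$
has a single element $t_\mu$, of weight $\mu$, on which all the
$\varepsilon_i$ and $\varphi_i$ equal $-\infty$. For $\lambda\in P^+$, we
view the highest weight crystal $B(\lambda)$ inside
$B(\infty)\otimes T_\lambda$. It consists of the elements that can be
reached from $u_\infty\otimes t_\lambda$ by a succession of operators
$\tilde f_i$, each applied at an element where $\varphi_i>0$. The functions
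$\varphi_i$ are nonnegative on it.

Conjugating $\tilde e_i$ and $\tilde f_i$ by Kashiwara's weight-preserving
involution $*$ gives operators $\tilde e_i^*$ and $\tilde f_i^*$ on
$B(\infty)$. The exponent $\max$ stands for the largest power of an
operator that does not give $0$. The Saito reflection \cite{Saito94} of an
element $b\in B(\infty)$ with $\varepsilon_i(b)=0$ is
$$\sigma_ib=\tilde f_i^{\varphi_i(b^*)}\tilde e_i^{*\max}b.$$
For arbitrary $b$, set $\hat\sigma_ib=\sigma_i(\tilde e_i^{\max}b)$. Note
that $\hat\sigma_i\tilde f_i=\hat\sigma_i$.

\begin{theorem}[Baumann, Gaussent and Kamnitzer]
\label{th:Main}
Consider a weight $\lambda\in P^+$, an element
$b\otimes t_\lambda\in B(\lambda)$ and a reduced decomposition
$(s_{i_1},\ldots,s_{i_\ell})$ in $W$. Starting from $b_0=b$, put
$$c_k=\varphi_{i_k}(b_{k-1}\otimes t_\lambda),\quad
b_k\otimes t_\lambda=\tilde f_{i_k}^{c_k}(b_{k-1}\otimes t_\lambda),\quad
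d_k=\langle\alpha_{i_k}^\vee,s_{i_{k-1}}\cdots s_{i_1}\lambda\rangle$$
for $1\leq k\leq\ell$. Then
\begin{equation}
\label{eq:Main}
\hat\sigma_{i_\ell}\cdots\hat\sigma_{i_1}b=
\tilde e_{i_\ell}^{*d_\ell}\cdots\tilde e_{i_1}^{*d_1}b_\ell.
\end{equation}
\end{theorem}

This is Theorem~1 of \cite{BGK12}. Muthiah and Tingley had treated a single
reflection (\cite{MuthiahTingley14}, Proposition~2.2). As explained in
\cite{BGK12}, taking weights in \eqref{eq:Main} recovers, in finite type,
Morier-Genoud's relation between Lusztig parameters and string parameters
\cite{Morier-Genoud03}.

The only earlier proof of the general case that we know is the one in
\cite{BGK12}. It reduces to symmetric type by folding and realizes
$B(\infty)$ by components of nilpotent varieties \cite{KashiwaraSaito97}.
It then deduces \eqref{eq:Main} from a theorem on modules over the
preprojective algebra, which rests on tilting theory and on results of
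\cite{BKT14} and \cite{GLS11}. The proof below needs none of these steps
and treats all symmetrizable types at once. Beyond the description of
$B(\lambda)$ above and the formalism of tensor products, it quotes only
the embedding \eqref{eq:Psi}, on which the geometric realization itself
relies.

The idea is to reflect the weight $\lambda$ together with the element $b$.
In suitable crystals, $\hat\sigma_i$ then factors as $\tilde f_i^{\max}$
followed by a crystal isomorphism. Isomorphisms commute with all the
$\tilde f_j^{\max}$, so this factorization can be iterated.

The isomorphism in question is due to Kashiwara. It is a restriction of his
operator $S_i^*$ on the crystal of the modified quantized enveloping
algebra \cite{Kashiwara94}. An explicit formula for it, and the inequality
$a\leq d$ in the proof of Lemma~\ref{le:Reflection}, can be found in
\cite{Kashiwara02}, \S\S3.1--3.2. We construct it directly and assume
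nothing from that theory. Lemma~\ref{le:String} is a form of the
proposition of Muthiah and Tingley, and we prove it too. What this note
adds is the deduction of Theorem~\ref{th:Main} from these two ingredients.

\section{Proof}
The tensor product of crystals is associative and is given by the following
rule. Weights add, and
\begin{align*}
\varepsilon_j(x\otimes y)&=\max\bigl(\varepsilon_j(x),\;
\varepsilon_j(y)-\langle\alpha_j^\vee,\wt x\rangle\bigr),\\
\varphi_j(x\otimes y)&=\max\bigl(\varphi_j(x)+
\langle\alpha_j^\vee,\wt y\rangle,\;\varphi_j(y)\bigr).
\end{align*}
The operator $\tilde f_j$ acts on $x$ if $\varphi_j(x)>\varepsilon_j(y)$
and on $y$ otherwise; the rule for $\tilde e_j$ has $\geq$ in place of $>$.
A strict embedding is an injective map that preserves $\wt$,
$\varepsilon_j$, $\varphi_j$ and commutes with all the $\tilde e_j$ and
$\tilde f_j$. It maps each connected component isomorphically onto a
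connected component.

The elementary crystal $B_i=\{(m)_i\mid m\in\mathbb Z\}$ is a single
infinite $i$-string. The element $(m)_i$ has weight $m\alpha_i$, has
$\varphi_i=m$ and $\varepsilon_i=-m$, and is sent to $(m-1)_i$ by
$\tilde f_i$. For $j\neq i$, we have $\varepsilon_j=\varphi_j=-\infty$ and
$\tilde e_j=\tilde f_j=0$ on $B_i$. Kashiwara's theorem
(\cite{Kashiwara93}, Theorem~2.2.1; see also \cite{KashiwaraSaito97},
Theorem~3.2.2) states that
\begin{equation}
\label{eq:Psi}
\Psi_i:B(\infty)\to B(\infty)\otimes B_i,\qquad
x\mapsto\tilde e_i^{*\max}x\otimes(-\varepsilon_i(x^*))_i
\end{equation}
is a strict embedding.

\begin{lemma}
\label{le:String}
If $x\in B(\infty)$ satisfies $\varphi_i(x)+\varepsilon_i(x^*)=0$, then
$\hat\sigma_ix=\tilde e_i^{*\max}x$.
\end{lemma}
\begin{proof}
Write $x=\tilde f_i^mx_0$ with $\varepsilon_i(x_0)=0$, write
$\Psi_i(x_0)=y\otimes(-a)_i$, and set
$$p=\varphi_i(x_0^*)=a+\varphi_i(x_0)=
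\langle\alpha_i^\vee,\wt y\rangle-a.$$
By definition, $\hat\sigma_ix=\tilde f_i^py$. From
$0=\varepsilon_i(x_0)=\max(\varepsilon_i(y),-p)$ we get $p\geq0$ and
$\varepsilon_i(y)=0$, hence $\varphi_i(y)=a+p$. When $\tilde f_i$ is applied
repeatedly to $y\otimes(-a)_i$, it therefore acts $p$ times on the left
factor, and from then on acts on the right factor. If $m<p$, this gives
$\varphi_i(x)+\varepsilon_i(x^*)=\varphi_i(x_0)-m+a=p-m>0$, contrary to the
assumption. So $m\geq p$, and the left factor $\tilde e_i^{*\max}x$ of
$\Psi_i(x)$ is $\tilde f_i^py$.
\end{proof}

The dual of a crystal is obtained by exchanging $\tilde e_j$ with
$\tilde f_j$, exchanging $\varepsilon_j$ with $\varphi_j$, and negating
weights. Denote by $B(-\infty)$ the dual of $B(\infty)$ and by
$u_{-\infty}$ its element of weight zero. Duality reverses the order of
tensor products, and $B_i$ is self-dual through $(m)_i\mapsto(-m)_i$. Thus
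the dual of \eqref{eq:Psi} is a strict embedding
$$\Psi_i^\vee:B(-\infty)\to B_i\otimes B(-\infty).$$
It sends $u_{-\infty}$ to $(0)_i\otimes u_{-\infty}$, and all its values
have the form $(m)_i\otimes z$ with $m\geq0$.

For an integral weight $\mu$ and $x\in B(\infty)$, we abbreviate
$$[x,\mu]=x\otimes t_\mu\otimes u_{-\infty}\;\in\;
B(\infty)\otimes T_\mu\otimes B(-\infty),$$
and we call $C(\mu)$ the connected component of $[u_\infty,\mu]$ in this
crystal. Since $\varepsilon_j(u_{-\infty})=0$ and
$\tilde f_ju_{-\infty}=0$, we have
\begin{equation}
\label{eq:Lower}
\tilde f_j[x,\mu]=
\begin{cases}
[\tilde f_jx,\mu]&\text{if }\varphi_j(x\otimes t_\mu)>0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}
\label{le:Reflection}
Let $\mu$ be an integral weight such that
$d=\langle\alpha_i^\vee,\mu\rangle\geq0$. There is an isomorphism of
crystals $R:C(\mu)\to C(s_i\mu)$ with the following properties.
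\begin{itemize}
\item[\upshape(i)] If $[y,s_i\mu]\in C(s_i\mu)$, then
$R^{-1}[y,s_i\mu]=[\tilde f_i^{*d}y,\mu]$.
\item[\upshape(ii)] If $[x,\mu]\in C(\mu)$, then
$R\,\tilde f_i^{\max}[x,\mu]=[\hat\sigma_ix,s_i\mu]$.
\end{itemize}
\end{lemma}
\begin{proof}
The map $t_{s_i\mu}\otimes(m)_i\mapsto(m-d)_i\otimes t_\mu$ is an
isomorphism $T_{s_i\mu}\otimes B_i\cong B_i\otimes T_\mu$: each side is a
single $i$-string, and both elements have weight $\mu+(m-d)\alpha_i$ and
$\varphi_i=m$. Hence $\Psi_i$ and $\Psi_i^\vee$ induce two strict
embeddings into the same crystal
$B(\infty)\otimes B_i\otimes T_\mu\otimes B(-\infty)$, namely
\begin{align*}
A(x\otimes t_\mu\otimes z)&=\Psi_i(x)\otimes t_\mu\otimes z,\\
A'(y\otimes t_{s_i\mu}\otimes z)&=y\otimes(m-d)_i\otimes t_\mu\otimes z',
\quad\text{where }\Psi_i^\vee(z)=(m)_i\otimes z'.
\end{align*}
In particular,
\begin{equation}
\label{eq:Match}
A(x\otimes t_\mu\otimes z)=A'[y,s_i\mu]\quad\Longleftrightarrow\quad
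\Psi_i(x)=y\otimes(-d)_i\ \text{ and }\ z=u_{-\infty}.
\end{equation}
The element $[\tilde f_i^du_\infty,\mu]$ lies in $C(\mu)$ by
\eqref{eq:Lower}. Its image under $A$ is $A'[u_\infty,s_i\mu]$, because
$\Psi_i(\tilde f_i^du_\infty)=u_\infty\otimes(-d)_i$. The connected
components $A(C(\mu))$ and $A'(C(s_i\mu))$ thus meet, so they are equal,
and we can define $R=(A')^{-1}A$ on $C(\mu)$. Property~(i) follows from
\eqref{eq:Match} and \eqref{eq:Psi}.

For (ii), by \eqref{eq:Lower} and $\hat\sigma_i\tilde f_i=\hat\sigma_i$, we
may assume that $\tilde f_i[x,\mu]=0$, that is, $\varphi_i(x)+d\leq0$.
Write $\Psi_i(x)=y\otimes(-a)_i$. The tensor product rule gives
$\varphi_i(x)\geq-a$. Since $A[x,\mu]$ belongs to the image of $A'$, we
also have $-a=m-d$ for some $m\geq0$. Altogether,
$$d\leq-\varphi_i(x)\leq a\leq d,$$
and equality holds throughout. Lemma~\ref{le:String} now shows that
$\Psi_i(x)=\hat\sigma_ix\otimes(-d)_i$, whence
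$R[x,\mu]=[\hat\sigma_ix,s_i\mu]$ by \eqref{eq:Match}.
\end{proof}

Theorem~\ref{th:Main} follows by composing these isomorphisms. Put
$\lambda_k=s_{i_k}\cdots s_{i_1}\lambda$. As the decomposition is reduced,
the coroot $s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}^\vee$ is positive, so
$d_k\geq0$. Lemma~\ref{le:Reflection}, applied to $\mu=\lambda_{k-1}$ and
$i=i_k$, provides an isomorphism $R_k:C(\lambda_{k-1})\to C(\lambda_k)$.
By \eqref{eq:Lower} and the description of $B(\lambda)$ in Section~1, we
have $[b,\lambda]\in C(\lambda)$ and
$[b_k,\lambda]=\tilde f_{i_k}^{\max}[b_{k-1},\lambda]$. Isomorphisms commute
with $\tilde f_{i_k}^{\max}$, so property~(ii) gives, by induction on $k$,
$$R_k\cdots R_1[b_k,\lambda]
=R_k\,\tilde f_{i_k}^{\max}\,R_{k-1}\cdots R_1[b_{k-1},\lambda]
=[\hat\sigma_{i_k}\cdots\hat\sigma_{i_1}b,\lambda_k].$$
Take $k=\ell$ and apply $R_\ell^{-1}$, \dots, $R_1^{-1}$ in turn. By
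property~(i),
$$b_\ell=\tilde f_{i_1}^{*d_1}\cdots\tilde f_{i_\ell}^{*d_\ell}\,
\hat\sigma_{i_\ell}\cdots\hat\sigma_{i_1}b,$$
which is equivalent to \eqref{eq:Main}.\hfill$\square$

\end{document}
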